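\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\convd}{\xrightarrow{\,d\,}}
\newcommand{\convp}{\xrightarrow{\,p\,}}

\title{A short proof of local convergence for random cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cubic planar graphs, local convergence, core decompositions}

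\begin{document}

\begin{abstract}
Stufler showed that uniform connected cubic planar graphs converge in the
quenched local sense to the uniform infinite cubic planar graph. We give a
short proof of this theorem. A first moment bound on cuts with at most two
edges produces the giant $3$-connected core, and Bernstein's inequality
controls the networks attached to it. Quenched convergence of the core is
deduced from the annealed limit of Angel and Schramm by an induction on
perimeters. Given the asymptotic number of cubic planar graphs, the argument
needs no singularity analysis, local limit theorem or contiguity relation.
\end{abstract}

\maketitle

\section{Introduction}

A graph is cubic if all its vertices have degree three, and planar if it can be
drawn on the sphere without crossings. Labelled cubic planar graphs were counted
asymptotically by Bodirsky, Kang, L\"offler and McDiarmid~\cite{BKLM} and by
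Noy, Requil\'e and Ru\'e~\cite{NRR}. Their local limit was found by
Stufler~\cite{S}, and their scaling limit by Albenque, Fusy and
Leh\'ericy~\cite{AFL} and by Stufler~\cite{Sscal}.

For even $n\ge4$, let $\mC_n$ be uniform among the $c_n$ connected simple cubic
planar graphs on $[n]=\{1,\dots,n\}$, and let $v_n$ be a uniform vertex of
$\mC_n$. The purpose of this paper is to give a simpler proof of the following
result.

\begin{theorem}[{Stufler \cite[Thm.~1.1]{S}}]\label{te:main}
Let $\hat\mC$ be the uniform infinite cubic planar graph. In the local topology,
\[
(\mC_n,v_n)\convd\hat\mC
\qquad\text{and}\qquad
\mathfrak L\big((\mC_n,v_n)\mid\mC_n\big)\convd\mathfrak L(\hat\mC).
\]
\end{theorem}

The limit is built from the dual $\hat\mM$ of the type~III uniform infinite
planar triangulation (UIPT). The edges of $\hat\mM$ are replaced by independent
Boltzmann networks, and the network at the root edge is size-biased; see
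Definition~\ref{de:limit}.

Call $f(G,v)$ a \emph{test function} if it takes values in $[0,1]$ and, for some
fixed $r$, depends only on the isomorphism type of the rooted $r$-neighbourhood
of $v$ in $G$. The second, \emph{quenched}, limit in Theorem~\ref{te:main} is
equivalent to the statement that
\begin{equation}\label{eq:goal}
\frac1n\sum_{v\in[n]}f(\mC_n,v)\convp\E[f(\hat\mC)]
\qquad\text{for every test function $f$.}
\end{equation}
Taking expectations in \eqref{eq:goal} gives the first, \emph{annealed}, limit.

The proof in~\cite{S}, which is the only one we know of, passes through two
further theorems. One is an Airy-type local limit law for the size of the
largest $3$-connected component. It rests on the recursive decomposition of
networks into five classes, singular expansions, the composition schemes
of~\cite{BFSS}, and a computer algebra evaluation. The other is a contiguity
relation, obtained from the stable local limit theorem. It covers all but
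$\delta n$ of the networks attached to that component, so the remaining ones
need a separate argument. The proof also requires quenched convergence of
simple triangulations, for which \cite{S} indicates three possible routes and
omits the details. The giant component is also studied in~\cite{AFL}, with
methods from~\cite{BFSS,GW99}.

We neither use nor reprove the Airy law and the contiguity relation, and we
prove the required statement on triangulations in full. Besides textbook facts,
we rely on three published results, all of which are inputs to~\cite{S} as well.
\begin{enumerate}
\item[(A)] \cite{BKLM}, \cite[Thm.~1]{NRR}. There are constants $c,\rho>0$ with
$c_n\sim c\,n^{-7/2}\rho^{-n}n!$ along even $n$.
\item[(B)] \cite{T}. The number of rooted simple triangulations of the sphere
with $k+2$ vertices is $q_k=\frac{2(4k-3)!}{k!\,(3k-1)!}$. We only use that
$q_{k+1}/q_k\to256/27$.
\item[(C)] \cite[Thms.~1.8 and~1.10 of the arXiv version]{AS}. A uniform such
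triangulation $\mQ_k$ converges in distribution, in the local topology, to a
limit $\hat\mQ$, the type~III UIPT. Almost surely, $\hat\mQ$ is one-ended and is
a locally finite simple triangulation of the plane.
\end{enumerate}

\subsection*{Summary of proof strategy}
We keep the overall plan of~\cite{S}, which is to treat the $3$-connected core
first and the attached networks second. Each part is carried out differently.

\subsubsection*{First part}
In Section~\ref{sec:three} we show that the frequency of a pattern in $\mQ_k$ is
asymptotically uncorrelated with the presence of any given patch at the root.
Exchanging one patch for another hardly changes the frequency, so only the
perimeter of the patch matters. Revealing one more vertex reduces perimeter
$p+1$ to perimeters at most $p$. A second moment computation concludes.

Recursions of this kind go back to Tutte~\cite{T}, and were used to characterise
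Markovian triangulations by Curien~\cite{C} and by Budzinski and
Louf~\cite{BL}. Closest to our argument is Budzinski's proof~\cite{B} that
pattern counts concentrate when loops and multiple edges are allowed; he shows
that tilting by a pattern count does not change the local limit. For
concentration of submap counts in simple triangulations see also Gao and
Wormald~\cite{GW03}.

\subsubsection*{Second part}
In Section~\ref{sec:conn} we deduce from (A) that $\mC_n$ is unlikely to be
separated by at most two edges into two connected parts with more than $n^{3/4}$
vertices each. A graph without such a cut is a $3$-connected core with networks
of size at most $n^{3/4}$ inserted at its edges. Making these networks
independent costs a polynomial factor in probability. Since the networks are
small, Bernstein's inequality bounds the deviations of neighbourhood counts by
$\exp(-\Omega(n^{1/4}))$, and the factor is absorbed. The same estimate yields
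the size of the core.

Networks and their insertion come from~\cite{BKLM}, and counting structures with
a marked core from~\cite{GW99,BFSS}. The convolution bound that we apply to cuts
is of the type used for one-endedness in~\cite{AS}. Paying a polynomial price
for independence and then applying a concentration inequality is a known method
for Boltzmann samplers; see Panagiotou and Steger~\cite{PS} and Fountoulakis and
Panagiotou~\cite{FP}. The colouring device for locally dependent sums is
standard; see Janson~\cite{J}.

\subsection*{Notation}
We write $|G|$ for the number of vertices of $G$ and $\mathfrak L(X)$ for the
law of $X$. Convergence in distribution and in probability are denoted by
$\convd$ and $\convp$, and $o_p(1)$ is a term that tends to zero in probability.
The distance between two edges is their distance in the line graph. The integer
$n$ is always even.

\section{Quenched convergence in the $3$-connected case}\label{sec:three}

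An \emph{edge function} is a bounded function $\varphi(M,e)$ of a finite or
infinite simple cubic graph $M$ and an edge $e$ of $M$ that, for some fixed $R$,
depends only on the isomorphism type of the subgraph formed by the edges within
distance $R$ of $e$, with $e$ marked. For finite $M$, let $\bar\varphi(M)$ be the
average of $\varphi(M,e)$ over all edges~$e$.

\subsection{Simple triangulations}
All triangulations are simple and have at least four vertices. They are rooted
at an oriented edge, with the root face on its right. The dual $Q^*$ of a
triangulation $Q$ is a simple cubic graph, with a root edge $e^*$. We write
$(\hat\mM,\hat e)$ for the dual of~$\hat\mQ$.

\begin{lemma}\label{le:tri}
Every edge function $\varphi$ satisfies
$\bar\varphi(\mQ_k^*)\convp\E[\varphi(\hat\mM,\hat e)]$ as $k\to\infty$.
\end{lemma}

We prepare the proof with some definitions. A bounded function $h$ on
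triangulations is \emph{local} if it is determined by the submap formed by the
faces incident to vertices within some fixed distance of the root vertex. By
(C), $\E[h(\mQ_k)]\to\E[h(\hat\mQ)]$ for local $h$.

A \emph{patch} is a finite rooted simple planar map $P$ with a distinguished
non-root face, the \emph{hole}, such that the boundary of the hole is a cycle
and all other faces are triangles. The length of this cycle is the
\emph{perimeter} of $P$. We write $P\subset Q$ if the triangulation $Q$ arises
by triangulating the hole in such a way that at least one vertex is added and
\emph{no added edge joins two vertices of $P$}. The position of $P$ in $Q$ is
then determined by the root. The indicator $I_P(Q)$ of $P\subset Q$ is local.

Let $Q$ be a triangulation of the plane. Let $B$ be a finite set of vertices
that includes those of the root face and induces a $2$-connected submap. The
boundary of the unbounded face of this submap is a cycle. Erasing the part of
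$Q$ inside this face, and taking the face as the hole, leaves a patch
$P\subset Q$. We call it the \emph{hull} of $B$.

\begin{proof}[Proof of Lemma~\ref{le:tri}]
We may assume that $|\varphi|\le1$ and $\E[\varphi(\hat\mM,\hat e)]=0$. Put
$F(Q)=\bar\varphi(Q^*)$ and $g(Q)=\varphi(Q^*,e^*)$. The function $g$ is local.
Re-rooting $\mQ_k$ at a uniform oriented edge preserves its law, so
\begin{equation}\label{eq:reroot}
\E[F(\mQ_k)]=\E[g(\mQ_k)]\to0,
\qquad
\E[F(\mQ_k)^2]=\E[F(\mQ_k)g(\mQ_k)].
\end{equation}
Call a local function $h$ \emph{null} if $\E[F(\mQ_k)h(\mQ_k)]\to0$. By
\eqref{eq:reroot}, constants are null, and it suffices to show that $g$ is null.

Null functions form a vector space. If $h$ is local and $h'$ is null, then (C)
and $|F|\le1$ give
\[
\limsup_{k\to\infty}\big|\E[F(\mQ_k)h(\mQ_k)]\big|
\le\E\big[|h(\hat\mQ)-h'(\hat\mQ)|\big].
\]
Hence a local function $h$ is null whenever $h(\hat\mQ)$ is an $L^1$-limit of
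null functions of $\hat\mQ$. We call this the \emph{closure property}.

\smallskip\noindent
\emph{Step 1: if $I_P$ is null and $P'$ has the same perimeter as $P$, then
$I_{P'}$ is null.}
Let $d=|P'|-|P|$ and fix an orientation-preserving identification of the two
boundaries. Given $Q\supset P$, replace $P$ by $P'$ and keep the content of the
hole. The result $Q'$ is simple, because each edge in the hole has an end that
is not on the boundary. So $Q\mapsto Q'$ is a bijection from the triangulations
with $k+2$ vertices containing $P$ to those with $k+d+2$ vertices containing
$P'$. The duals of $Q$ and $Q'$ are cubic and agree outside a bounded number of
vertices. Thus all but $O(1)$ of their edges have the same $R$-neighbourhood,
and $F(Q')=F(Q)+O(1/k)$ uniformly in $Q$. By (B),
\[
\E[F(\mQ_{k+d})I_{P'}(\mQ_{k+d})]
=\frac{q_k}{q_{k+d}}\Big(\E[F(\mQ_k)I_P(\mQ_k)]+O(1/k)\Big)\to0.
\]

\smallskip\noindent
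\emph{Step 2: $I_P$ is null for every patch $P$.}
We use induction on the perimeter. The patch consisting of a single triangle has
$I_P\equiv1$, so Step~1 settles perimeter $3$. Assume the claim for perimeters
at most $p$. Fix a patch $P$ of perimeter $p$ and a boundary edge $xy$. Let
$P^+$ be the patch of perimeter $p+1$ obtained by gluing a triangle with a new
vertex onto $xy$.

Let $Q\supset P$ be a triangulation of the plane, and let $xyz$ be its face in
the hole along $xy$. Then $z$ is not a vertex of $P$. Otherwise $xz$ and $yz$
would be boundary edges of $P$, and the hole would be the face $xyz$, which
contains no vertex. Let $P'$ be the hull of $V(P)\cup\{z\}$. Its boundary
consists of two edges at $z$ and an arc of the boundary of $P$ that avoids the
edge $xy$. If this arc has length $p-1$, then $P'=P^+$. In all other cases $P'$
has perimeter at most $p$.

Let $\cA$ be the countable set of patches $P'$ that arise as $Q$ varies. It
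contains $P^+$, since every patch extends to a triangulation of the plane.
Conversely, suppose that $P'\in\cA$ and $P'\subset Q$. Then $Q$ has no further
edges between vertices of $P'$, so $P\subset Q$ and the construction returns
$P'$. Therefore, almost surely,
\[
I_{P^+}(\hat\mQ)=I_P(\hat\mQ)-\sum_{P'\in\cA\setminus\{P^+\}}I_{P'}(\hat\mQ).
\]
All functions on the right are null by the induction hypothesis, and the series
converges in $L^1$ because its partial sums lie in $[0,1]$. By the closure
property $I_{P^+}$ is null. Step~1 extends this to all patches of perimeter
$p+1$.

\smallskip\noindent
\emph{Step 3: $g$ is null.}
Choose $\ell\ge1$ such that $g$ is determined by the faces incident to vertices
at distance less than $\ell$ from the root vertex. In a triangulation of the
plane, the ball of radius $\ell$ is spanned by the wheels centred at these
vertices. Wheels with adjacent centres share an edge, so the ball is
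$2$-connected and has a hull. No vertex at distance less than $\ell$ lies on the
boundary of this hull. Hence, if $P$ is a possible value of the hull, the hull
equals $P$ precisely when $P\subset Q$, and in that case $g(Q)$ equals a
constant $g_P\in[-1,1]$. Summing over the possible values gives
$g(\hat\mQ)=\sum_Pg_PI_P(\hat\mQ)$, almost surely and in $L^1$. Step~2 and the
closure property finish the proof.
\end{proof}

\subsection{From triangulations to $3$-connected graphs}
For $k\ge2$, let $\mM_k$ be a uniform $3$-connected cubic planar graph on $[2k]$.

\begin{corollary}\label{co:three}
Every edge function $\varphi$ satisfies
$\bar\varphi(\mM_k)\convp\E[\varphi(\hat\mM,\hat e)]$ as $k\to\infty$.
\end{corollary}

\begin{proof}
Duality is a bijection between triangulations with $k+2$ vertices and rooted
$3$-connected cubic planar maps with $2k$ vertices. Each such map has $(2k)!$
vertex labellings. By Whitney's theorem, a labelled $3$-connected planar graph
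has exactly two embeddings in the oriented sphere, and here each embedding has
$6k$ rootings. So $\mM_k$ and $\mQ_k^*$ have the same law as unlabelled graphs,
and Lemma~\ref{le:tri} applies.
\end{proof}

\section{Quenched convergence in the connected case}\label{sec:conn}

\subsection{Networks and cores}
A \emph{network} is a connected cubic planar multigraph with labelled vertices
and an oriented root edge $st$ whose deletion leaves a connected simple graph.
The root edge may be a loop or part of a double edge. These are the non-isthmus
networks of~\cite{BKLM,S}. We also admit a \emph{trivial} network without
vertices.

To \emph{insert} a non-trivial network $D$ at an oriented edge $uv$ of a graph,
delete $uv$ and $st$ and add the edges $us$ and $tv$. Inserting the trivial
network changes nothing. In both cases
\[
W(D)=\tfrac32|D|+1
\]
edges take the place of $uv$, and we say that they are \emph{associated} to
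$uv$. Let $d_j$ be the number of networks on $[j]$, so that $d_0=1$.

\begin{lemma}\label{le:d}
We have $d_j/j!=O(j^{-5/2}\rho^{-j})$.
\end{lemma}

\begin{proof}
Inserting $K_4$ at the root edge of a network with $j>0$ vertices gives a
connected simple cubic planar graph with $j+4$ vertices. The network can be
recovered from this graph and the ordered list of the four new vertices. These
span a connected subgraph, so a given graph has $O(j)$ candidate lists. Hence
$d_j\,(j+4)!/j!=O(j)\,c_{j+4}$, and the claim follows from (A).
\end{proof}

Consequently $Z=\sum_{j\ge0}d_j\rho^j/j!$ is finite. The \emph{Boltzmann network}
$\mD$ is defined by
\[
\P(\mD=D)=\frac{\rho^{|D|}}{|D|!\,Z}
\]
for each network $D$ on a set $[j]$, $j\ge0$. By Lemma~\ref{le:d},
$\mu=\E[W(\mD)]$ is finite. The law of $\mD$ is invariant under reversing the
root edge, so the orientation of the edge at which $\mD$ is inserted is
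irrelevant.

\begin{definition}[\cite{S}]\label{de:limit}
Insert an independent copy of $\mD$ at each edge $e\ne\hat e$ of $\hat\mM$. At
$\hat e$, insert an independent network $\hat\mD$ with law
$\P(\hat\mD=D)=W(D)\P(\mD=D)/\mu$. Root the resulting graph at a uniform end of
a uniform edge associated to $\hat e$. This is the uniform infinite cubic planar
graph $\hat\mC$.
\end{definition}

Let $M$ be a labelled $3$-connected cubic planar graph, with each edge oriented
towards its larger end. Inserting a network $D_e$ at each edge $e$ yields a
connected simple cubic planar graph $G=M[D]$. In this situation we call
$K=V(M)$ a \emph{core} of $G$. We call it an \emph{$m$-core} if $|D_e|\le m$ for
all $e$.

\begin{lemma}\label{le:unique}
A core of $G$ determines $M$ and the networks $D_e$. Distinct cores of $G$ are
disjoint. If $m<|G|/2$, then $G$ has at most one $m$-core.
\end{lemma}

\begin{proof}
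The non-trivial networks correspond to the components of $G-K$, and the two
edges leaving a component show where it was inserted. This gives the first
claim. Any two vertices of $K$ are joined by three edge-disjoint paths in $M$,
and these lift to $G$. Every other vertex is separated from $K$ by two edges.
So $K$ is a class of the equivalence relation ``not separated by any two
edges'', which gives the second claim.

Any other core $K'$ is also such a class, so it lies within a single network
$D_e$. The connected graph $G-V(D_e)$ avoids $K'$, and hence lies within a
single network attached to $K'$. One of these two networks has at least $|G|/2$
vertices.
\end{proof}

\subsection{Existence of the giant core}
Let $G$ be a connected simple cubic planar graph with $n$ vertices, and let
$m\ge1$ be an integer. For $S\subseteq V(G)$, let $\partial S$ be the number of
edges leaving $S$. A \emph{piece} is a non-empty set $S$ that induces a
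connected subgraph and has $\partial S\le2$. We say that $G$ is
\emph{$m$-split} if $V(G)$ can be partitioned into two pieces with more than $m$
vertices each.

\begin{lemma}\label{le:struct}
If $n>4m$ and $G$ is not $m$-split, then $G$ has an $m$-core.
\end{lemma}

\begin{proof}
Call a piece \emph{small} if it has at most $m$ vertices. We first note that
\begin{equation}\label{eq:small}
\text{every piece $S$ with $|S|\le2m$ is small.}
\end{equation}
Indeed, $G-S$ has at most two components, so one of them, $L$, has at least
$(n-2m)/2>m$ vertices. Both $L$ and its complement are pieces. Thus the
complement, which contains $S$, is small.

Let $S$ and $T$ be distinct maximal small pieces. If they are disjoint and
joined by an edge, then $\partial(S\cup T)\le2+2-2=2$. If they intersect, then
by connectedness there are edges from $S\cap T$ to both $S\setminus T$ and
$T\setminus S$, so that
\[
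\partial(S\cup T)\le\partial S+\partial T-\partial(S\cap T)\le2.
\]
In either case $S\cup T$ would be a small piece by \eqref{eq:small},
contradicting maximality. So the maximal small pieces are pairwise disjoint and
non-adjacent. Each of them has $\partial S=2$. For if $\partial S=1$, then adding
the outer end of the edge leaving $S$ gives a piece, which is again small by
\eqref{eq:small}.

Let $K$ be the set of vertices that lie in no small piece. Replace each maximal
small piece, together with the two edges leaving it, by a single edge. This
gives a connected cubic planar multigraph $M$ on $K$. Since
$4m+2\le n\le|K|(1+3m/2)$, we have $|K|>2$.

Suppose that $M$ has a cut with at most two edges. A minimum cut partitions $K$
into two connected sets. Adding each maximal small piece to a side that contains
one of its neighbours, we obtain a partition of $V(G)$ into two pieces. Both
meet $K$, so neither is small, and $G$ is $m$-split. This contradiction shows
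that $M$ is $3$-edge-connected. Being cubic with more than two vertices, it is
simple and $3$-connected.

Finally, let $S$ be a maximal small piece. As $M$ has no bridge, $G-S$ is
connected. Therefore fusing the two edges that leave $S$ into a root edge gives
a planar multigraph on $S$, which is a network. So $K$ is an $m$-core.
\end{proof}

\begin{proposition}\label{pro:core}
Uniformly for $1\le m<n/4$, the graph $\mC_n$ has an $m$-core with probability
$1-O(nm^{-3/2})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:struct} it suffices to count $m$-split graphs. Let the two
pieces have sizes $j$ and $n-j$, where $m<j\le n/2$. Since the graph is cubic
and connected, the cut has two edges if $j$ is even and one edge if $j$ is odd.

For even $j$, order the two cut edges and fuse them into a root edge on each
side. This gives two networks, which are planar because the opposite side is
connected. For odd $j$, let the cut edge end, on each side, at a new vertex that
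carries a root loop. This gives networks with $j+1$ and $n-j+1$ vertices. In
both cases the two networks determine the graph. In the odd case the new vertex
can be given any of $j+1$ labels, so there are at most $d_{j+1}/(j+1)$
possibilities for a side with $j$ prescribed labels.

Let $a_j=d_j/j!$ for even $j$, and $a_j=a_{j+1}$ for odd $j$. We have shown that
there are at most $n!\sum_{m<j\le n/2}a_ja_{n-j}$ graphs on $[n]$ that are
$m$-split. By (A) and Lemma~\ref{le:d},
\[
\P(\mC_n\text{ is $m$-split})
=O(n^{7/2})\sum_{m<j\le n/2}j^{-5/2}(n-j)^{-5/2}=O(nm^{-3/2}).\qedhere
\]
\end{proof}

From now on $m=\lfloor n^{3/4}\rfloor$. With probability $1-O(n^{-1/8})$, the
graph $\mC_n$ has an $m$-core, and it is unique by Lemma~\ref{le:unique}. Let
$\cM_n$ be the corresponding $3$-connected graph and let $V_n=|\cM_n|$. If there
is no $m$-core we set $V_n=0$; this event does not affect any limit in
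probability. The number of graphs on $[n]$ for which $\cM_n$ equals a prescribed
labelled graph $M$ depends only on $|M|$. Hence, up to relabelling,
\begin{equation}\label{eq:uniform}
\text{given $V_n=2k>0$, the graph $\cM_n$ is distributed like $\mM_k$.}
\end{equation}

\subsection{Comparison with independent networks}
Write $M[\mD]$ for the graph obtained by inserting independent copies $\mD_e$ of
$\mD$ at the edges of $M$. In sums and maxima, $M$ ranges over the $3$-connected
cubic planar graphs on the sets $[2k]$, $k\ge2$.

\begin{lemma}\label{le:transfer}
There is a constant $C$ such that, for every $n$ and every set $\cB$ of pairs
(graph, core) that is closed under relabelling,
\[
\P\big((\mC_n,K)\in\cB\text{ for some core }K\big)
\le Cn^{7/2}\max_{|M|\le n}\P\big((M[\mD],V(M))\in\cB\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:unique}, a graph on $[n]$ with a marked core is specified
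uniquely by a graph $M$, networks $D_e$ on the sets $[|D_e|]$ with
$|M|+\sum_e|D_e|=n$, and one of the $n!/(|M|!\prod_e|D_e|!)$ order-preserving
ways to distribute the labels. With $w(M)=\rho^{|M|}Z^{3|M|/2}/|M|!$, this gives
\begin{equation}\label{eq:count}
\frac{\rho^n}{n!}\,\#\{(G,K)\in\cB: V(G)=[n]\}
=\sum_Mw(M)\,\P\big(|M[\mD]|=n,\ (M[\mD],V(M))\in\cB\big).
\end{equation}
First take for $\cB$ the set of all pairs, and sum over $n$. Cores are disjoint,
so a graph on $[n]$ has at most $n$ of them. By (A),
\[
\sum_Mw(M)\le\sum_n\frac{n\,c_n\rho^n}{n!}<\infty.
\]
For general $\cB$, divide \eqref{eq:count} by
$c_n\rho^n/n!\sim c\,n^{-7/2}$.
\end{proof}

\subsection{Proof of local convergence}
Fix a test function $f$ of radius $r$. Let $G$ be obtained by inserting networks
$D_e$ at the edges of a finite or infinite cubic graph $M$. For each edge $e$ of
$M$, put
\[
X_e=\sum_{uv\text{ associated to }e}\frac{f(G,u)+f(G,v)}2 .
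\]
Then $0\le X_e\le W(D_e)$. If $G$ is finite, then, because it is cubic,
\begin{equation}\label{eq:sum}
\sum_eX_e=\frac32\sum_{v\in V(G)}f(G,v).
\end{equation}
Adjacent edges of $G$ are associated to equal or adjacent edges of $M$. So $X_e$
is determined by the edges of $M$ within distance $r+1$ of $e$ and the networks
inserted at them. It follows that
\[
\varphi(M,e)=\E[X_e],\qquad\text{computed for }G=M[\mD],
\]
is an edge function with values in $[0,\mu]$. In Definition~\ref{de:limit}, the
size bias $W/\mu$ and the probability $1/W$ of picking a given associated edge
combine to the factor $1/\mu$. Therefore
\begin{equation}\label{eq:limit}
\E[f(\hat\mC)]=\frac1\mu\,\E[\varphi(\hat\mM,\hat e)].
\end{equation}

\begin{lemma}\label{le:conc}
We have
$\displaystyle\frac1n\sum_{v\in[n]}f(\mC_n,v)
=\frac{V_n}n\,\bar\varphi(\cM_n)+o_p(1)$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Let $\cB$ consist of the pairs $(M[D],V(M))$ for which
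\[
\max_e|D_e|\le m
\qquad\text{and}\qquad
\Big|\sum_e\big(X_e-\varphi(M,e)\big)\Big|>\epsilon n .
\]
The graph $\cM_n$ has $3V_n/2$ edges. By \eqref{eq:sum} and
Proposition~\ref{pro:core}, it is thus enough to prove that the probability that
$(\mC_n,K)\in\cB$ for some core $K$ tends to zero.

Fix $M$ with $|M|\le n$, and let $G=M[\mD]$. Put $X_e'=\min(X_e,2m)$. If
$|\mD_e|\le m$, then $X_e\le3m/2+1\le2m$, so $X_e'=X_e$. Uniformly in $M$ and $e$,
\[
0\le\varphi(M,e)-\E[X_e']\le\E\big[W(\mD)\mathbf 1_{W(\mD)>2m}\big]=o(1),
\qquad
\operatorname{Var}(X_e')\le2m\mu .
\]
As $M$ has at most $3n/2$ edges, for large $n$ the event $(G,V(M))\in\cB$ implies
\begin{equation}\label{eq:dev}
\Big|\sum_e\big(X_e'-\E[X_e']\big)\Big|>\frac{\epsilon n}2 .
\end{equation}

At most $\chi=5^{2r+2}$ edges lie within distance $2r+2$ of a given edge,
including that edge. We can therefore colour the edges of $M$ greedily with
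$\chi$ colours so that distinct edges of the same colour are at distance more
than $2r+2$. Within a colour class the $X_e'$ depend on disjoint sets of
networks, and so they are independent. If \eqref{eq:dev} holds, then the sum
over some colour class exceeds $t=\epsilon n/(2\chi)$ in absolute value.

Bernstein's inequality states that a sum of independent $[0,b]$-valued variables
with total variance at most $\sigma^2$ deviates from its mean by more than $t$
with probability at most $2\exp(-t^2/(2\sigma^2+2bt/3))$. We apply it to each
class with $b=2m$ and $\sigma^2=3nm\mu$. For some $\gamma>0$ depending only on
$\epsilon$ and $r$, and all large $n$, we obtain
\[
\max_{|M|\le n}\P\big((M[\mD],V(M))\in\cB\big)
\le2\chi\,e^{-\gamma n/m}\le2\chi\,e^{-\gamma n^{1/4}}.
\]
This is $o(n^{-7/2})$, and Lemma~\ref{le:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
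For $f\equiv1$ we have $\varphi\equiv\mu$, so Lemma~\ref{le:conc} gives
\[
V_n/n\convp1/\mu .
\]
In particular $V_n\to\infty$ in probability. Now let $f$ be any test function.
By \eqref{eq:uniform} and Corollary~\ref{co:three},
$\bar\varphi(\cM_n)\convp\E[\varphi(\hat\mM,\hat e)]$. Lemma~\ref{le:conc} and
\eqref{eq:limit} then yield
\[
\frac1n\sum_{v\in[n]}f(\mC_n,v)\convp
\frac1\mu\,\E[\varphi(\hat\mM,\hat e)]=\E[f(\hat\mC)].
\]
This is \eqref{eq:goal}, and both limits in Theorem~\ref{te:main} follow.
\end{proof}

\end{document}
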